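\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\Gal}{\mathrm{Gal}(\bar\Q/\Q)}

\title[Expansion depends on the embedding]{The expansion of a family of coverings of a curve depends on the complex embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct \'etale coverings of $\PP^1\setminus\{0,1,\infty\}$, all defined over one cubic number field, whose Schreier graphs are expanders for one complex embedding of this field and are not expanders for another. Over $\bar\Q$ we prove that every field automorphism, apart from the identity and complex conjugation, turns some non-expanding tower into an expanding one. We also give coverings of degree $d$ with spectral gap $d^{-2+o(1)}$ almost all of whose Galois conjugates are expanders.
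\end{abstract}

\maketitle

\section*{Introduction}

Ellenberg, Hall and Kowalski proved in \cite{ehk} that expansion of graphs has diophantine consequences. They take a family of \'etale coverings of a curve over a number field $k$, choose an embedding of $k$ in $\C$, and form the Schreier graphs of the topological fundamental group. If these are expanders, then the gonality grows linearly with the degree, and, for each $d$, all but finitely many of the coverings have only finitely many points of degree $d$.

The conclusions are algebraic, while the hypothesis refers to the chosen embedding. Since the topology of a variety can change with the embedding \cite{serre}, one has to ask whether expansion is a property of the family itself. For the congruence coverings which occur in the applications, the criterion of \cite{sv} involves only the Zariski closure of the monodromy, and it does not see the embedding. We show that in general the answer is negative.

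We regard $\bar\Q$ as a subfield of $\C$ and set $U:=\PP^1\setminus\{0,1,\infty\}$. A \emph{covering} is finite, \'etale and geometrically connected. For a covering $Z\to U$ we denote by $\lambda(Z)$ the spectral gap of its Schreier graph.

\begin{main}\label{A}
Let $K=\Q(\cos\frac{2\pi}{7})$. There are coverings $Z_i\to U$, all defined over $K$ and with degrees tending to infinity, and an element $\sigma\in\Gal$, such that
$$\inf_i\lambda(Z_i)>0,\qquad \lim_i\lambda(Z_i^\sigma)=0 .$$
\end{main}

\begin{main}\label{B}
Let $\sigma\in\Gal$ be neither the identity nor complex conjugation. Then there is a tower of coverings $\cdots\to Z_2\to Z_1\to U$ over $\bar\Q$ such that $\lim_i\lambda(Z_i)=0$ and $\inf_i\lambda(Z_i^\sigma)>0$.
\end{main}

The first theorem takes place in the setting of \cite{ehk}. The second lets the fields of definition grow, and in exchange it applies to every possible $\sigma$: complex conjugation is a homeomorphism, and so preserves expansion.

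The closest earlier results concern the question of Lubotzky and Weiss \cite{lw} whether expansion depends on the choice of generators. Alon, Lubotzky and Wigderson \cite{alw} showed that it does, by comparing sparse and dense vectors in $\F_2$-modules. Further examples are due to Kassabov \cite{kas} and to Ershov and Jaikin-Zapirain \cite{ej}. There one is free to design both generating sets. Here the second one is imposed by a field automorphism, and we know of no previous example of this kind. We refer to \cite{ell} for the problem of giving a meaning to superstrong approximation for Galois groups.

For Theorem \ref{A} we start from two conjugate Shimura curves, one with a large systole and one with a short nonseparating loop. That conjugate Hurwitz curves can have different systoles is visible in genus $14$, see \cite{ksv}. Both curves have double coverings with very small gap, but the two scales differ. We magnify both scales by the same factor, multiplying together many Hecke translates of a character. This is an algebraic version of distance amplification by direct sums in coding theory (see \cite{ts}), and it is defined over $K$.

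The diophantine theorem of \cite{ehk} needs only a gap of at least $c(\log \deg)^{-A}$, called there the esperantist condition. In the last section we show that over $\bar\Q$ this condition also depends on the embedding. We do not decide whether it can do so over a fixed number field.

\section{Almost trivial characters}\label{chars}

Let $H$ be a finitely generated group or the group $G:=\mathrm{PSL}_2(\R)$. In the first case let $\nu$ be the uniform measure on a finite symmetric generating set, and $\Gamma$ a proper subgroup of finite index. In the second case let $\nu$ be a symmetric probability measure with a continuous, compactly supported density which is positive at $1$, and $\Gamma$ a cocompact lattice. We give $\Gamma\backslash H$ its invariant probability measure. The letters $c,C$ denote positive constants independent of $\Gamma$.

Until the last section, a \emph{character} is a homomorphism $\xi:\Gamma\to\{\pm1\}$. Let $L(\xi)$ be the space of real functions on $H$, square integrable modulo $\Gamma$, with $f(\gamma x)=\xi(\gamma)f(x)$. Put
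$$Pf(x):=\int f(xg)\,d\nu(g),\qquad E(f):=\langle(1-P)f,f\rangle=\frac12\int\|f(\cdot\,g)-f\|^2d\nu(g).$$
A \emph{sign function} for $\xi$ is an element $\psi\in L(\xi)$ with values $\pm1$. We define
\begin{itemize}
\item $\lambda(\Gamma)$ as the infimum of $E(f)$ over the unit vectors $f\in L(1)$ of mean zero;
\item $\mu(\xi)$ as the infimum of $E(f)$ over the unit vectors $f\in L(\xi)$;
\item the \emph{weight} $w(\xi)$ as the infimum of $E(\psi)$ over the sign functions for $\xi$.
\end{itemize}
For $H=\pi_1(U(\C))$ with its two standard generators and their inverses, the first number is the $\lambda(Z)$ of the introduction. If $W$ is a finite group of characters of $\Gamma$, with common kernel $\Lambda$, then $L^2(\Lambda\backslash H)=\bigoplus_{\xi\in W}L(\xi)$. Hence
\begin{equation}\label{split}
\lambda(\Lambda)=\min\big(\lambda(\Gamma),\ \min_{1\ne\xi\in W}\mu(\xi)\big).
\end{equation}

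For a sign function $\psi$ let $d_\psi(g)$ be the measure of $\{x\in\Gamma\backslash H:\psi(xg)\neq\psi(x)\}$. Then
\begin{equation}\label{sub}
E(\psi)=2\int d_\psi\,d\nu,\qquad d_{\psi\psi'}\le d_\psi+d_{\psi'},\qquad d_\psi(gh)\le d_\psi(g)+d_\psi(h).
\end{equation}
For each compact $Q\subset H$ this gives
\begin{equation}\label{sup}
d_\psi(g)\le C(Q)\,E(\psi)\qquad(g\in Q).
\end{equation}
Indeed, for $H=G$ and $g$ near $1$ one averages $d_\psi(g)\le d_\psi(gh)+d_\psi(h^{-1})$ over $h$ near $1$. The general case follows by subadditivity.

The next lemma is a version of the Cheeger inequality of Bandeira, Singer and Spielman \cite{bss}.

\begin{lem}\label{cheeger}
We have $\frac1{16}\lambda(\Gamma)\,w(\xi)\le\mu(\xi)\le w(\xi)$.
\end{lem}

\begin{proof}
The second inequality is clear. Write $\lambda=\lambda(\Gamma)$, and note that $E\le2\|\cdot\|^2$, so that $\lambda\le 2$ and $w(\xi)\le2$. Let $f=|f|\psi\in L(\xi)$ be a unit vector, with $\psi$ a sign function. We may assume $E(f)\le\lambda/2$. If $a$ is the mean of $|f|$, then
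$$\|f-a\psi\|^2=1-a^2\le E(|f|)/\lambda\le E(f)/\lambda .$$
Thus $a^2\ge1/2$. Since $\sqrt E$ is a seminorm,
$$a^2E(\psi)\le\big(1+\sqrt{2/\lambda}\big)^2E(f)\le 8E(f)/\lambda.\qedhere$$
\end{proof}

\begin{rem}\label{base}
For discrete $H$ we use the standard fact that $\lambda(\Gamma)$ changes only by a bounded factor if we change the generators, pull back along a fixed epimorphism, or replace $H$ by a fixed group containing it with finite index. In each case the Schreier graphs are uniformly quasi-isometric and have bounded valence. So we may restrict a family of coverings to a Zariski open subset of the base curve, and compose it with a fixed covering map.

The covering map we shall use is given by
$$\beta(x):=\frac{4(x^2-x+1)^3}{27x^2(x-1)^2}.$$
It is defined over $\Q$, is \'etale over $U$, and sends $0,1,\infty,-1,2$ into $\{1,\infty\}$.
\end{rem}

\section{Conjugate Shimura curves with different systoles}

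Let $B$ be the quaternion algebra over $K$ ramified exactly at the two real places other than the given one, and let $\mathcal O$ be a maximal order. The group $\Delta:=\mathcal O^1/\pm1\subset G$ is the triangle group of type $(2,3,7)$, see \cite{shimura,elkies}. For a squarefree ideal $\n$ of $\mathcal O_K$, the group $\mathcal O^1$ maps onto $\mathrm{SL}_2(\mathcal O_K/\n)$ by strong approximation. Let $\Delta_0(\n)$ consist of the elements which are upper triangular modulo $\n$, and let $S(\n):=\Delta_0(\n)\backslash\HH$. We need four known facts.

\smallskip
(a) \emph{Canonical models} \cite{shimura,deligne}. As $K$ has narrow class number one, the curves $S(\n)$ have geometrically connected models over $K$, and the projections and Atkin--Lehner involutions are defined over $K$. We have $S(1)=\PP^1_K$, with elliptic points $0,1,\infty$. For distinct primes $\p,\q$, the involution of $S(\p\q)$ at $\q$ is induced by an element $\alpha\in\mathcal O$ which normalizes $\Delta_0(\p\q)$ and whose norm is a totally positive generator of $\q$. In the Bruhat--Tits tree at $\q$ it exchanges the vertex $o$ fixed by $\Delta$ with the neighbour $o'$ fixed by $\Delta_0(\q)$. At every other prime it fixes $o$.

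\smallskip
(b) \emph{Conjugation} \cite{macbeath,streit}. For a prime $p\equiv\pm1\pmod 7$ there are exactly three normal subgroups of $\Delta$ with quotient $\mathrm{PSL}_2(\F_p)$, and $\Gal$ permutes the corresponding coverings of $U$ transitively. Dividing by a Borel subgroup, we see that the maps $S(\p)\to\PP^1$ with $\p\mid p$ are Galois conjugate.

\smallskip
(c) \emph{Spectral gap} \cite{jl,gj}. For each congruence subgroup $\Gamma\subset\Delta$, the first nonzero Laplace eigenvalue of $\Gamma\backslash\HH$ is at least $3/16$. Take on $G$ a measure as in Section \ref{chars} which is bi-invariant under rotations, and let $\nu$ be a large even convolution power of it. Then $P\ge0$ on every $L(\xi)$, and $\lambda(\Gamma)\ge1/2$ for all congruence subgroups $\Gamma$. We fix this $\nu$.

\smallskip
(d) \emph{Equidistribution of Hecke points} \cite{eo}. Let $\Gamma\subset\Delta$ have finite index. For $a$ in the commensurator of $\Gamma$, let $\deg a:=[\Gamma:\Gamma\cap a^{-1}\Gamma a]$, and let $T_au(x)$ be the average of $u(a\gamma x)$ over $\gamma\in(\Gamma\cap a^{-1}\Gamma a)\backslash\Gamma$. Then $\langle T_au,u\rangle\to(\int u)^2$ as $\deg a\to\infty$, for each real $u\in L^2(\Gamma\backslash G)$. The passage from continuous $u$ to $L^2$ is immediate, because $\|T_a\|\le1$.

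\smallskip
A subgroup $\Gamma\subset\Delta$ of finite index $n$ can be regarded inside $G$ or inside $\Delta$. We keep $\lambda,\mu,w$ for the first point of view. For the second we write $\lambda_\Delta,\mu_\Delta,w_\Delta$, taking as generators the set $R$ of side pairings of a compact fundamental polygon.

\begin{lem}\label{compare}
We have $\lambda_\Delta(\Gamma)\ge c\,\lambda(\Gamma)$ and $c\,w(\xi)\le w_\Delta(\xi)\le C\,w(\xi)$. If $\Gamma$ is torsion free and $\xi\ne1$, then $w(\xi)\ge c\,\mathrm{sys}(\Gamma\backslash\HH)/n$.
\end{lem}

\begin{proof}
Let $D\subset G$ be the inverse image of the polygon. A function $f_0$ on $\Delta$ extends to $G$ by $f(\gamma x):=f_0(\gamma)$ for $x\in D$. The set $D\cdot\mathrm{supp}\,\nu$ meets only finitely many translates of $D$, so $E(f)\le CE(f_0)$. This proves the first two inequalities.

Conversely, let $\psi$ be a sign function on $G$, and put $\psi_x(\gamma):=\psi(\gamma x)$ for $x\in D$. If $\psi(\gamma x)\ne\psi(\gamma sx)$ with $s\in R$, then for each $y\in D$ one of these two values differs from $\psi(\gamma y)$. Average over $\gamma\in\Gamma\backslash\Delta$ and $x,y\in D$. The mean of $E(\psi_x)$ is then at most $C\int_Qd_\psi(g)\,dg$, where $Q=D^{-1}(R\cup\{1\})D$. Now \eqref{sup} gives $w_\Delta\le Cw$.

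Finally, a sign function $\psi_0$ on $\Delta$ assigns signs to the tiles of $\HH$. The sides across which the sign changes project to a mod $2$ cycle on $\Gamma\backslash\HH$ which is Poincar\'e dual to $\xi$ and has length at most $CnE(\psi_0)$. If $\xi\neq1$, this cycle contains a noncontractible closed curve.
\end{proof}

\begin{prop}\label{pair}
There are constants $c_0,C_0>0$ such that for every large $L$ one can find a prime $p\ge L$, $p\equiv\pm1\pmod7$, and primes $\p,\p'$ above it, with the following properties.
\begin{enumerate}
\item[(i)] The groups $\Delta_0(\p)$ and $\Delta_0(\p')$ are torsion free.
\item[(ii)] Every character $\xi\ne1$ of $\Delta_0(\p)$ has $w(\xi)\ge c_0L/p$.
\item[(iii)] Some character $\xi'\ne1$ of $\Delta_0(\p')$ has $w(\xi')\le C_0/p$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a hyperbolic element $\gamma_0\in\Delta$, of translation length $l_0\le L$. Consider the numbers $e_\gamma:=\mathrm{tr}(\gamma)^2-4$, where $\gamma\ne1$ is elliptic or has translation length at most $L$. There are finitely many of them. Let $\tau$ generate $\mathrm{Gal}(K/\Q)$. We have $e_{\gamma_0}>0$, while $\tau(e_\gamma)<0$ for all $\gamma$, since $B$ is definite at the place $\tau$.

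Let $M\subset\C$ be the Galois closure over $\Q$ of the field generated by $K$ and the $\sqrt{e_\gamma}$. By Chebotarev's theorem there is a prime of $M$, of arbitrarily large residue characteristic $p$, whose Frobenius element is complex conjugation. Then $p$ splits in $K$. Let $\p'$ be the prime of $K$ below the chosen prime, and let $\p:=\tau^{-1}\p'$. A conjugate of some $e_\gamma$ is a square modulo $\p'$ exactly when it is positive. So $e_{\gamma_0}$ is a square modulo $\p'$, and no $e_\gamma$ is a square modulo $\p$.

An element $\gamma$ is conjugate into $\Delta_0(\p)$ if and only if it has an eigenvector modulo $\p$. Hence $\Delta_0(\p)$ is torsion free and $S(\p)$ has systole greater than $L$. Since the index is $p+1$, Lemma \ref{compare} gives (ii). By (b), the map $S(\p')\to\PP^1$ has the same ramification indices as $S(\p)\to\PP^1$, which completes (i).

The surface $S(\p')$ has a closed geodesic of length at most $l_0$, hence a simple one. We claim that it has a loop of bounded length which is nonzero in $H_1(S(\p'),\F_2)$. This is clear unless the simple geodesic separates. In that case, the function equal to $1$ on one side and $-1$ on the other has $E\le C/p$. By (c), one side $\Sigma$ has bounded area. The injectivity radius is bounded below in terms of $\Delta$, so $\Sigma$ has bounded diameter and $\pi_1(\Sigma)$ is generated by loops of bounded length. As $\Sigma$ has positive genus, one of these loops proves the claim.

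The character $\xi'$ dual to this loop is trivial on its complement. So it has a sign function which comes from $\HH$ and is locally constant away from the lifts of the loop. This function has $E\le C_0/p$.
\end{proof}

\section{Products of Hecke translates}

In this section $H=G$. For a sign function $\psi$ and an integer $t\geq1$ put
$$E_t(\psi):=\langle(1-P^t)\psi,\psi\rangle=2\int d_\psi\,d\nu^{*t}.$$
By \eqref{sub} we have $E_t(\psi)\le tE(\psi)$ and $E_t(\psi\psi')\le E_t(\psi)+E_t(\psi')$. The following lemma bounds the weight from below in terms of a single sign function.

\begin{lem}\label{test}
Let $\Theta$ be a character of a congruence subgroup, and $\Psi$ a sign function for it. Then
$$(t+2)\,w(\Theta)\ge E_t(\Psi)-2E(\Psi).$$
\end{lem}

\begin{proof}
Let $\Psi'$ be another sign function for $\Theta$. Then $u:=\Psi\Psi'$ lies in $L(1)$, and (c) gives $E_t(u)\le\|u-\int u\|^2\le2E(u)$. Therefore
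$$E_t(\Psi)\le E_t(\Psi')+E_t(u)\le tE(\Psi')+2E(\Psi')+2E(\Psi).$$
Take the infimum over $\Psi'$.
\end{proof}

Let $\p,\q_1,\dots,\q_m$ be distinct primes, with product $\n$. Let $\alpha_j$ be the element attached in (a) to the pair $\p,\q_j$. To a character $\xi$ of $\Gamma:=\Delta_0(\p)$ we associate the character
$$\theta_\xi(h):=\prod_{j=1}^m\xi(\alpha_jh\alpha_j^{-1})$$
of $\Delta_0(\n)$.

\begin{prop}\label{amplify}
There is an absolute constant $c_1>0$ with the following property. Given $\p$ and $m$, if the norms of $\q_1,\dots,\q_m$ are large enough, then every character $\xi$ of $\Delta_0(\p)$ with $w(\xi)\ge1/m$ satisfies
$$w(\xi)+w(\theta_\xi)\ge c_1 .$$
\end{prop}

\begin{proof}
Let $t:=384$ and $\rho:=w(\xi)$. Choose a sign function $\psi$ for $\xi$ with $E(\psi)\le2\rho$. By \eqref{sup} we have $d_\psi\le C_1\rho$ on the support of $\nu^{*t}$, with $C_1$ absolute. Put $\delta:=\min(1/12,\,1/(8C_1^2))$ and $c_1:=\delta/772$. We may assume $\rho\le\delta$.

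By (c) and Lemma \ref{cheeger}, we have $0\le P\le1-\rho/32$ on $L(\xi)$. As $t\rho\le32$, it follows that
\begin{equation}\label{growth}
E_t(\psi)\ge1-(1-\rho/32)^t\ge t\rho/64=6\rho .
\end{equation}

We first isolate the right number of factors of $\theta_\xi$. Let $k:=\lfloor\delta/\rho\rfloor$ and $r:=2k$, so that $1\le k\le m$ and $\delta\le r\rho\le2\delta$. By strong approximation there is a $\gamma\in\Gamma$ which lies in $\Delta_0(\q_j)$ exactly when $j>k$. On the congruence subgroup $\Gamma^+:=\Delta_0(\n)\cap\gamma^{-1}\Delta_0(\n)\gamma$ consider the character
$$\Theta(h):=\theta_\xi(h)\,\theta_\xi(\gamma h\gamma^{-1}).$$
If $\Phi$ is a sign function for $\theta_\xi$, then $\Phi(x)\Phi(\gamma x)$ is one for $\Theta$. Hence $w(\Theta)\le2w(\theta_\xi)$.

For $j>k$ we have $\alpha_j\gamma\alpha_j^{-1}\in\Gamma$, and so the two factors of $\Theta$ with index $j$ cancel. Let $b_1,\dots,b_r$ be the elements $\alpha_j$ and $\alpha_j\gamma$ with $j\le k$. Then
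$$\Psi(x):=\prod_{i=1}^r\psi(b_ix)$$
is a sign function for $\Theta$, and $E(\Psi)\le2r\rho$.

Next we show that two factors of $\Psi$ seldom change sign together. For $g\in G$ let $u_g$ be the indicator function of $\{x\in\Gamma\backslash G:\psi(xg)\ne\psi(x)\}$, and let $A_i(g):=\{x\in\Gamma^+\backslash G:u_g(b_ix)=1\}$. These sets have measures
$$|A_i(g)|=d_\psi(g),\qquad|A_i(g)\cap A_{i'}(g)|=\langle T_au_g,u_g\rangle,\quad a:=b_ib_{i'}^{-1}.$$
In the tree at $\q_j$, for $j\le k$, the vertex $b_i^{-1}o$ equals $o'$ if $b_i=\alpha_j$, equals $\gamma^{-1}o'\notin\{o,o'\}$ if $b_i=\alpha_j\gamma$, and equals $o$ otherwise. So for $i\ne i'$ the element $a$ moves $o$ in one of these trees. The $\Gamma$-orbit of $a^{-1}o$ then has more than $N\q_j$ elements, whence $\deg a>\min_jN\q_j$. By (d) and dominated convergence, if the norms are large enough, then
$$\int|A_i(g)\cap A_{i'}(g)|\,d\nu^{*t}(g)\le\int d_\psi^2\,d\nu^{*t}+C_1^2\rho^2\le2C_1^2\rho^2 .$$
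The group $\Gamma$ has finitely many characters, so one bound on the norms serves for all $\xi$.

If $x$ lies in exactly one of the $A_i(g)$, then $\Psi(xg)\ne\Psi(x)$. Thus
$$d_\Psi(g)\ge\sum_i|A_i(g)|-\sum_{i\ne i'}|A_i(g)\cap A_{i'}(g)| .$$
Integrating and using \eqref{growth}, we get $E_t(\Psi)\ge6r\rho-4C_1^2(r\rho)^2\ge5r\rho$. Lemma \ref{test} now gives $386\,w(\Theta)\ge r\rho\ge\delta$, and hence $w(\theta_\xi)\ge c_1$.
\end{proof}

\section{Paths stretched by a field automorphism}

We now prepare the proof of Theorem \ref{B}. For a curve over $\Q$ with a rational base point, $\Gal$ acts on the profinite completion of the fundamental group. If a covering corresponds to the open subgroup $\Lambda$, then its conjugate by $\sigma$ corresponds to $\sigma(\Lambda)$. The Galois group acts in the same way on the profinite paths between two rational points, compatibly with composition and with morphisms over $\Q$. Let $F:=\pi_1(U(\C),-1)$.

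\begin{lem}\label{wild}
If $\tau\in\Gal$ satisfies $\tau(F)\subset F$, then $\tau$ is the identity or complex conjugation.
\end{lem}

\begin{proof}
The subgroup $\tau(F)$ is finitely generated and profinitely dense. By M. Hall's theorem it is closed in $F$, so it equals $F$. On the abelianization $\tau$ acts by the cyclotomic character, whose value is therefore $\pm1$. Complex conjugation preserves $F$, so after composing with it we may assume that the value is $1$. By Nielsen's theorem, an automorphism of a free group of rank two which is trivial on the abelianization is inner. Hence $\tau$ preserves the isomorphism class of every covering of $U$. By Belyi's theorem \cite{belyi} it fixes the $j$-invariant of every elliptic curve over $\bar\Q$, and so $\tau=1$.
\end{proof}

Let $Y$ be the curve $y^2=(x+1)(x-2)$, $x\ne0,1$, with its projection $\pi:Y\to U$ and its involution $\iota$. Choose a graph $\Sigma\subset U(\C)$ which is a deformation retract and consists of two loops at $-1$ and an edge $e$ from $-1$ to $2$. Then $\tilde\Sigma:=\pi^{-1}(\Sigma)$ is a deformation retract of $Y(\C)$. It has the same two vertices, and each edge is doubled. Let $\Pi:=\pi_1(Y(\C),(-1,0))$, which maps onto $F$.

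\begin{lem}\label{stretch}
Let $\sigma$ be as in Theorem \ref{B}. There are a decreasing sequence of normal subgroups $\Pi_i\subset\Pi$, of finite indices $n_i\to\infty$, and an element $\ell\in\bigcap\Pi_i$, with the following properties.
\begin{enumerate}
\item[(i)] The closures $\hat\Pi_i$ are Galois stable, and $\inf\lambda(\Pi_i)>0$.
\item[(ii)] Let $\tilde\Sigma_i$ be the covering graph of $\tilde\Sigma$ given by $\Pi_i$. For a coset $v=\hat\Pi_ih$ let $z_v$ be the mod $2$ cycle on $\tilde\Sigma_i$ which represents $h\,\sigma^{-1}(\ell)\,h^{-1}$. Then, for each $L$, the proportion of pairs $(u,v)$ such that $z_u+z_v$ has fewer than $L$ edges tends to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{wild} there is a $\gamma\in F$ with $\sigma^{-1}(\gamma)\notin F$. So one of the two paths $e$ and $\gamma e$ is sent by $\sigma^{-1}$ to a profinite path $ge$ with $g\in\hat F\setminus F$. Lift the path in question to an edge path $\delta$ from $(-1,0)$ to $(2,0)$, and put $\ell:=\delta\cdot\iota(\delta)^{-1}$. Its image in $F$ is trivial.

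The monodromy of the Legendre family embeds $F$ in $\mathrm{SL}_2(\Z)$ with finite index. The kernels $M_i$ of $\hat F\to\mathrm{SL}_2(\Z/3^i)$ are Galois stable, and at most one $g_0\in F$ is congruent to $g$ modulo all the $M_i$. Choose an open characteristic subgroup $M\subset\hat F$, not containing $g_0^{-1}g$ if $g_0$ exists. Then the word length of $g$ in $\hat F/(M\cap M_i)$ tends to infinity. Let $\Pi_i$ be the inverse image of $M\cap M_i$.

By \cite{bv}, the Cayley graphs of the reductions of a finitely generated Zariski dense subgroup of $\mathrm{SL}_2(\Z)$, modulo all integers, are expanders. We apply this to $F\cap M$, and Remark \ref{base} gives (i).

We have $\sigma^{-1}(\ell)=\delta'\cdot\iota(\delta')^{-1}$, where $\delta':=\sigma^{-1}(\delta)$ projects to $ge$. For fixed $i$ we may replace $\delta'$ by a sufficiently close edge path. The graph $\tilde\Sigma_i$ is obtained by doubling the edges of the corresponding covering graph $\Sigma_i$ of $\Sigma$. The cycle $z_v$ is the double of the mod $2$ chain traced by the lift of $\pi(\delta')$ starting at $v$. This chain has boundary $v+v^+$, where $v^+$ lies over $2$. The map $v\mapsto v^+$ is bijective, and the distance from $v$ to $v^+$ is at least the word length of $g$, hence at least $L$ for large $i$.

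For $u\ne v$, the sum of the two chains contains a path from $v$ to one of $v^+,u,u^+$. Given $v$, the number of $u$ such that $u$ or $u^+$ is within distance $L$ of $v$ is bounded independently of $i$. This proves (ii).
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Let $L$ be large and take $p,\p,\p'$ as in Proposition \ref{pair}. Let $m$ be the least odd integer with $m\ge p/(c_0L)$. Then every character $\xi\ne1$ of $\Delta_0(\p)$ has $w(\xi)\ge1/m$. Choose $\q_1,\dots,\q_m$ as in Proposition \ref{amplify}.

By (a), the elements $\alpha_j$ induce morphisms $f_j:S(\n)\to S(\p)$ defined over $K$. They are \'etale, as $\Delta_0(\p)$ is torsion free. Let $J$ be the Jacobian of $S(\p)$. Since $m$ is odd, we have a morphism over $K$
$$\varphi:S(\p)\times S(\n)\to J,\qquad(s,s')\mapsto\Big[s+\sum_{j=1}^m(-1)^jf_j(s')\Big].$$
Let $V$ be the pull-back along $\varphi$ of multiplication by $2$ on $J$. It is defined over $K$. Over $\C$ it is the connected covering given by the common kernel $\Lambda\subset\Delta_0(\p)\times\Delta_0(\n)$ of the characters $(\xi,\theta_\xi)$.

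We compute the gap of $\Lambda$ in $\Delta\times\Delta$, with the generators $R\times\{1\}$ and $\{1\}\times R$. The operator $1-P$ is the average of the operators of the two factors, so that
$$\mu_{\Delta\times\Delta}(\xi,\theta_\xi)=\tfrac12\big(\mu_\Delta(\xi)+\mu_\Delta(\theta_\xi)\big).$$
By (c) and Lemmas \ref{cheeger} and \ref{compare}, this is at least $c\,(w(\xi)+w(\theta_\xi))$, which is at least $c\,c_1$ for $\xi\ne1$. The gap of $\Delta_0(\p)\times\Delta_0(\n)$ is bounded below as well. By \eqref{split}, the gap of $\Lambda$ is bounded below independently of $L$.

By (b) there is a $\sigma$ with $S(\p)^\sigma\cong S(\p')$ over $\PP^1$. This condition depends only on $\sigma|_K$, so one $\sigma$ serves for a sequence of $L$ tending to infinity. The curve $S(\n)^\sigma$ is \'etale over $S(\p')$, hence equal to $\Gamma'\backslash\HH$ with $\Gamma'\subset\Delta_0(\p')$. The maps $f_j^\sigma$ are \'etale, so they are induced by elements $\alpha_j'\in G$.

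Let $\xi'$ be as in Proposition \ref{pair}, and let $\theta'$ be the product of its pull-backs under the $f_j^\sigma$. Then $(\xi',\theta')$ is one of the nontrivial characters defining $V^\sigma$. If $\psi$ is a sign function for $\xi'$, then $\prod_j\psi(\alpha'_jx)$ is one for $\theta'$. Hence $w(\theta')\le m\,w(\xi')$. By \eqref{split} and Lemmas \ref{cheeger} and \ref{compare}, the gap of $V^\sigma$ is at most
$$C\,(m+1)\,w(\xi')\le C\,C_0\Big(\frac1{c_0L}+\frac3p\Big),$$
which tends to $0$.

It remains to pass to a curve. The map $V\to\PP^1\times\PP^1$ is \'etale over $U\times U$. Consider the line $x\mapsto(x,(x+1)/3)$, $x\notin\{0,1,-1,2\}$. It meets the five lines of $\PP^2\setminus(U\times U)$ in five distinct points. By Zariski's theorem its fundamental group maps onto $\pi_1(U\times U)$, hence onto $\Delta\times\Delta$. Pull $V$ back to the open subset $\beta^{-1}(U)$ of this line, and compose with $\beta$. We obtain a covering $Z\to U$ defined over $K$, of degree greater than $p$. These operations are defined over $\Q$ and do not depend on $L$. By Remark \ref{base}, the numbers $\lambda(Z)$ and $\lambda(Z^\sigma)$ agree up to bounded factors with the gaps of $V$ and $V^\sigma$.
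\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The map $\beta\circ\pi$ is defined over $\Q$ and is a covering over $U$. By Remark \ref{base} it is enough to construct the tower over $Y$. We take $H=\Pi$ and use Lemma \ref{stretch}. The Galois group acts on the characters of $\Pi_i$ by $\sigma\xi:=\xi\circ\sigma^{-1}$.

Call $\xi$ \emph{dense} if $\xi(z_v)=-1$ for at least a quarter of the cosets $v$. Equivalently, $(\sigma\xi)(h\ell h^{-1})=-1$ for at least a quarter of the cosets $\Pi_ih$. A dense character is nontrivial, and it stays dense on restriction to a smaller $\Pi_j$. A sign function $\psi$ for $\sigma\xi$ satisfies $\psi(h\ell)=(\sigma\xi)(h\ell h^{-1})\psi(h)$. So if $\xi$ is dense, then $d_\psi(\ell)\ge1/4$, and \eqref{sup} and Lemma \ref{cheeger} give
\begin{equation}\label{dense}
\mu(\sigma\xi)\ge c ,
\end{equation}
with $c$ independent of $i$ and $\xi$.

\smallskip
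\textbf{Claim.} Let $W$ be a finite group of characters of some $\Pi_j$, and let $0<\epsilon<1/2$. For large $i$ there is a character $\eta$ of $\Pi_i$ with $w(\eta)\le C\epsilon$ such that $\xi\eta$ is dense for all $\xi\in W$.

\smallskip
Mark each of the $6n_i$ edges of $\tilde\Sigma_i$ independently with probability $\epsilon$. Let $\eta$ be the character which records the parity of the number of marked edges on a loop. For $\xi\in W$ put $X_\xi:=n_i^{-1}\sum_v(\xi\eta)(z_v)$. Writing $|z|$ for the number of edges of a cycle, we have
$$\mathbb E\,X_\xi^2\le n_i^{-2}\sum_{u,v}(1-2\epsilon)^{|z_u+z_v|},$$
and this tends to $0$ by Lemma \ref{stretch}. So with probability tending to $1$ all $|X_\xi|$ are at most $1/2$, and then all $\xi\eta$ are dense. With probability at least $1/2$, at most $12\epsilon n_i$ edges are marked. In that case the sign function which records the parity of the marked edges on the lift of $h\in\Pi$ has $E\le C\epsilon$. This proves the claim.

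\smallskip
Start with the trivial group $W_0$. Apply the claim to $W_{k-1}$ with $\epsilon=1/(k+2)$, and let $W_k$ be the group generated by $\eta$ and the restriction of $W_{k-1}$. All nontrivial elements of $W_k$ are dense. The common kernels $\Lambda_k$ of the $W_k$ form a decreasing sequence. By \eqref{split} we have $\lambda(\Lambda_k)\le C/k$. The conjugate covering is given by the common kernel of $\sigma W_k$ in the same $\Pi_i$. By \eqref{split}, \eqref{dense} and Lemma \ref{stretch}(i), its gap is bounded below.
\end{proof}

\section{An extremal example}

A covering of degree $d$ has $\lambda\ge c/d^2$, since its Schreier graph is connected. The conjugates of expanders can come close to this bound.

\begin{prop}
There are coverings $Z_N\to U$ over $\bar\Q$, of degrees $d_N\to\infty$, with $\lambda(Z_N)\le20(\log d_N)^6/d_N^2$, such that $\inf_N\lambda(Z_N^\sigma)>0$ for Haar almost every $\sigma\in\Gal$.
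\end{prop}

\begin{proof}
Let $N$ be a large prime, $n:=N+1$, and let $g$ be the genus of the modular curve $X_0(N)$. Then $n/7\le2g\le n/5$. The map $j/1728$ gives a covering of $U$ of degree $n$ defined over $\Q$. Its Schreier graph has $n$ vertices and $2n$ edges, and is embedded in $X_0(N)$ with discs as faces. These graphs are expanders, for instance by \cite{bv}.

Let $\mathbb T$ be the Hecke algebra of $J_0(N)$. We use the following result of Ribet \cite{ribet}. If a prime $p\ge7$ does not divide $N(N-1)\,\mathrm{disc}\,\mathbb T$, so that $\mathbb T/p$ is a product of fields $k_j$, then $J_0(N)[p]=\bigoplus k_j^2$ and the Galois image contains $\prod\mathrm{SL}_2(k_j)$.

The \'etale algebra $\mathbb T\otimes\Q$ is spanned by $T_1,\dots,T_n$, whose eigenvalues are at most $n^2$ in absolute value. Hence $0<|\mathrm{disc}\,\mathbb T|\le n^{6n}$, and we can choose such a $p$ in $[e^n/2,e^n]$. Put $A:=H^1(X_0(N),\F_p)$. The set $A^*$ of classes all of whose components are nonzero is then a single Galois orbit, and $|A^*|\ge(1-g/p^2)|A|\ge|A|/2$.

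A class $0\ne a\in A$ defines a cyclic covering of $X_0(N)$, hence a covering $Z(a)\to U$ of degree $d=np$, and $Z(a)^\sigma\cong Z(\sigma a)$. We identify $a$ with the unitary character $e^{2\pi ia/p}$. Formula \eqref{split} and Lemma \ref{cheeger} hold for such characters with the same proofs, if we use complex functions and replace sign functions by functions of modulus one.

The simple cycles of the dual graph give a basis of $A$ represented by cochains with values $0,\pm1$. The complement of $A^*$ lies in at most $g$ hyperplanes, which cannot cover the grid $\{0,\dots,g\}^{2g}$. So some $a\in A^*$ is represented by an integer cochain bounded by $2g^2\le n^2$. Put $Z_N:=Z(a)$. Then
$$\lambda(Z_N)\le w(a)\le2\pi^2n^4/p^2\le20(\log d)^6/d^2 .$$

Now let $\kappa:=(33e)^{-14}$ and $r:=\lfloor\kappa p\rfloor$. We count the classes $b\in A$ with $w(b)\le\kappa^2$. By Cauchy--Schwarz, $b/p$ is represented modulo $\Z$ by a real cochain of $\ell^1$-norm at most $\kappa n$. Rounding the coboundary involved to multiples of $1/p$, we represent $b$ by an integer cochain of $\ell^1$-norm at most $\kappa np+2n\le3nr$. Add to it the coboundaries of the functions with values in $\{0,\dots,r-1\}$ which vanish at a given vertex. We get $r^{n-1}$ representatives of $b$, distinct modulo $p$, of norm at most $5nr$.

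The $\F_p$-cochains representing classes of $A$ form a space of dimension $k=2g+n-1$, which projects injectively to a suitable set of $k$ coordinates. Since $n\le k\le2n$, there are at most $2^k\binom{5nr+k}{k}\le(33r)^k$ points of $\Z^k$ of norm at most $5nr$. The number of our classes $b$ is therefore at most
$$33^{2n}r^{2g}\le e^{-2n}|A| .$$
As $p\le e^n$, at most $e^{-n}|A|$ classes have a multiple by an element of $\F_p^\times$ among them.

For Haar random $\sigma$, the class $\sigma a$ is uniformly distributed in $A^*$. By \eqref{split} and Lemma \ref{cheeger} we thus have $\lambda(Z_N^\sigma)\ge c$ outside a set of measure at most $2e^{-n}$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\end{document}
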